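\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Dp}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\la}{\longrightarrow}
\newcommand{\on}{\text{ \rm on }}
\DeclareMathOperator{\Hom}{Hom}
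\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Perfect complexes as the derived category of an exact category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noetherian scheme. If $X$ is regular, or has enough vector
bundles, then its perfect complexes form the bounded derived category of an
exact category. We prove that the same holds for every Cohen--Macaulay
scheme and every normal scheme of dimension at most three, separated or not.

We also prove that it fails in general. For an affine scheme with one closed
point doubled, such an exact category exists if and only if the depth at that
point is at least the dimension minus one.
\end{abstract}

\subjclass[2020]{Primary 14F08, secondary 13D22, 18G80, 19E08}

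\keywords{Perfect complexes, exact categories, resolution property,
Cohen--Macaulay schemes}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{S0}

Quillen~\cite{Quillen} defined the higher $K$-theory of a scheme $X$ by way of
an exact category, namely the vector bundles on $X$. Thomason and
Trobaugh~\cite{TT} replaced the vector bundles by the perfect complexes, and
obtained a theory that satisfies localization and Zariski descent on all
noetherian schemes. Now every exact category $\cE$ has a bounded derived
category $\D^b(\cE)$, see~\cite{Neeman90}. Writing $\Dp(X)$ for the derived
category of perfect complexes, one may therefore wonder whether it was
necessary to leave the world of exact categories.

\begin{question}
\label{Q}
Let $X$ be a noetherian scheme. Is there an exact category $\cE$ with
$\D^b(\cE)\cong\Dp(X)$?
\end{question}

There are two classical cases in which the answer is yes. If $X$ has the
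\emph{resolution property}, meaning that every coherent sheaf is a quotient of
a vector bundle, then the vector bundles will do. If $X$ is regular then the
coherent sheaves will do. Neither method works in general. The resolution
property forces the diagonal of $X$ to be affine, by Totaro~\cite{Totaro}.
And for finite-dimensional $X$, Neeman's proof~\cite{Neeman24} of a conjecture
of Antieau, Gepner and Heller~\cite{AGH} shows that $\cE$ can be abelian only
when $X$ is regular.

In this article we show that the answer to Question~\ref{Q} is no in general,
that it is yes for a large class of singular schemes, and that what separates
our examples from our counterexamples is depth. Let $\cH(X)$ be the exact
category of coherent sheaves of finite Tor-dimension on $X$.

\begin{theorem}
\label{TA}
Let $X$ be a noetherian scheme. Assume that $\cO_{X,x}$ is Cohen--Macaulay at
every non-closed point $x$, and that
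$\depth\cO_{X,x}\geq\dim\cO_{X,x}-1$ at every closed point $x$.

Then every coherent sheaf on $X$ is a quotient of an object of $\cH(X)$, and
the natural functor $\D^b\big(\cH(X)\big)\la\Dp(X)$ is an equivalence.
\end{theorem}

The scheme $X$ need not be separated, excellent or finite-dimensional. The
theorem applies to all Cohen--Macaulay schemes, hence to all normal toric
varieties and to all complex varieties with rational singularities. By
\cite[Theorems~1.9.8 and~1.11.7]{TT} it implies that, in nonnegative degrees,
the Thomason--Trobaugh $K$-theory of such an $X$ is the Quillen $K$-theory of
$\cH(X)$.

The inequality in Theorem~\ref{TA} cannot be weakened, even if we allow
$\cH(X)$ to be replaced by a completely arbitrary exact category.

\begin{theorem}
\label{TB}
Let $S$ be an affine noetherian scheme, let $s\in S$ be a closed point, and let
$X$ be obtained by gluing two copies of $S$ along $S-\{s\}$. The following are
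equivalent.
\begin{enumerate}[\upshape(i)]
\item
$\depth\cO_{S,s}\geq\dim\cO_{S,s}-1$.
\item
The natural functor $\D^b\big(\cH(X)\big)\la\Dp(X)$ is an equivalence.
\item
There exist an exact category $\cE$ and a fully faithful triangulated functor
$\D^b(\cE)\la\Dp(X)$, such that every perfect complex is a direct summand of an
object in the image.
\end{enumerate}
\end{theorem}

Together the two theorems tell us in which dimension the counterexamples
begin.

\begin{corollary}
\label{C}
Question~\ref{Q} has a positive answer for all noetherian schemes of dimension
$\leq1$, for the reduced ones of dimension $\leq2$, and for the normal ones of
dimension $\leq3$. Each of the three bounds is sharp, already among schemes of
finite type over any given field.
\end{corollary}

\begin{remark}
\label{R0}
We should be clear about what is not proved here. The counterexamples are not
separated, and we do not settle Question~\ref{Q} for all separated schemes.
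Nor do we settle whether separated schemes have the resolution property.
Section~\ref{S6} explains how these two problems are related.
\end{remark}

The proof of Theorem~\ref{TA} starts with a free sheaf on an affine open
subset, and extends it across the complement one generic point at a time. Each
extension is made in two steps.
\begin{enumerate}[\upshape(i)]
\item
Over the local ring we first extend the sheaf as a perfect complex. Then we
shorten this complex, using complexes supported at the closed point, until the
acyclicity lemma forces it to be a module.
\item
The first step changes a class in $K_0$, and this could obstruct the next
extension. We restore the class by adding sheaves as direct summands.
\end{enumerate}

In Theorem~\ref{TB} the difficulty is that nothing is assumed about $\cE$. The
Auslander--Buchsbaum formula will show that, at each of the two copies of $s$,
all the objects of $\cE$ have Tor-amplitude in one interval of length
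$\depth\cO_{S,s}$. If this length is too small then, with coefficients in a
big Cohen--Macaulay module, sections extend from one copy of $s$ to the other.
This property passes from $\cE$ to all of $\D^b(\cE)$, and a Koszul complex
shows that it is false in $\Dp(X)$.

The earlier work we know of is about specific choices of $\cE$. The resolution
property holds for schemes with an ample family of line bundles~\cite{SGA6},
for separated normal surfaces by Schr\"oer and Vezzosi~\cite{SV}, and for all
separated algebraic surfaces by Gross~\cite{Gross}. Mathur and
Schr\"oer~\cite{MS} prove it away from codimension three in considerable
generality. Payne~\cite{Payne} explains why it is already hard for toric
threefolds. In the negative direction, the use of a doubled point to exhibit a
shortage of vector bundles is old; see \cite[Exercise~8.6]{TT} and
\cite{Totaro}, and see Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS} for flat
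sheaves. The usual example, the plane with a doubled origin, is regular and so
is not a counterexample to Question~\ref{Q}.

Some of our techniques are borrowed. Shortening perfect complexes by means of
Koszul complexes goes back to Foxby; see Roberts and Srinivas~\cite{RS}, Foxby
and Halvorsen~\cite{FH}, and Sanders and Sane~\cite{SaSa}. From
Neeman~\cite{Neeman24} we take the statement of the approximation theorem with
supports, as well as the device of using duality and the Auslander--Buchsbaum
formula to bound an unknown structure on $\Dp(X)$; compare Lemma~\ref{Lwindow}
with \cite[Lemma~3.5]{Neeman24}.

\section{Notational conventions}
\label{S1}

All schemes are noetherian. Complexes are indexed cohomologically, the shift is
written $\Sigma$, and $\D^{\leq n}$ and $\D^{\geq n}$ refer to the standard
{\it t}--structure. Tensor products of complexes are derived, and $G^\vee$ is
the dual of the perfect complex $G$. We say that a complex \emph{is a sheaf} if
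its cohomology is concentrated in degree zero.

For a closed subset $Z\subset X$ we let $\Dp_Z(X)$ be the category of perfect
complexes acyclic on $X-Z$. Its Grothendieck group is $K_0(X\on Z)$, and
$K_0(X)$ means $K_0(X\on X)$.

A coherent sheaf belongs to $\cH(X)$ exactly when it is perfect as a complex.
Hence $\cH(X)\subset\Coh(X)$ is closed under extensions and under kernels of
epimorphisms. We give it the induced exact structure.

If $(R,\fm)$ is a local ring, we write $Y=\Spec R$ and $Y^\circ=Y-\{\fm\}$. A
perfect complex $G$ over $R$ is isomorphic to a minimal bounded complex of
finite free modules. We say that $G$ \emph{lives in} $[a,b]$ if the terms of
the minimal complex vanish outside this interval. By Nakayama's lemma this
happens if and only if $G\in\D^{\leq b}$ and $G^\vee\in\D^{\leq-a}$.

It will help to have a name for the hypothesis of Theorem~\ref{TA}.

\begin{definition}
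\label{Dgood}
A point $x\in X$ is \emph{good} if $\cO_{X,x}$ is Cohen--Macaulay, or if $x$ is
closed in $X$ and $\depth\cO_{X,x}\geq\dim\cO_{X,x}-1$.
\end{definition}

\section{A reminder about perfect complexes and depth}
\label{S2}

We collect here the results that will be cited, and prove one formal lemma.

\begin{reminder}
\label{RTT}
Let $Z\subset X$ be closed, with complement $V$. The following are due to
Thomason and Trobaugh; see \cite[5.2.2, 7.4, 2.6.3 and 3.20]{TT}.
\begin{enumerate}[\upshape(i)]
\item
A perfect complex on $V$ is isomorphic to the restriction of a perfect complex
on $X$ if and only if its class lies in the image of $K_0(X)\la K_0(V)$.
\item
The sequence $K_0(X\on Z)\la K_0(X)\la K_0(V)$ is exact.
\item
If $W$ is an open subset containing $Z$, then restriction
$\Dp_Z(X)\la\Dp_Z(W)$ is an equivalence. Its inverse is extension by zero.
\item
Let $x$ be a generic point of $Z$. Then $K_0(\Spec\cO_{X,x}\on\{x\})$ is the
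colimit of the groups $K_0(W\on Z\cap W)$, over the affine open neighborhoods
$W$ of $x$.
\end{enumerate}
\end{reminder}

\begin{reminder}
\label{RKoszul}
Let $(R,\fm)$ be a local ring of dimension $d$, and fix a system of parameters
$f_1,\ldots,f_d$. Let $K_N$ be the Koszul complex on $f_1^N,\ldots,f_d^N$,
placed in degrees $[-d,0]$. It is acyclic on $Y^\circ$, and
$K_N^\vee\cong\Sigma^{-d}K_N$. The inclusion of the term of degree zero gives a
triangle
\[
I_N\la R\la K_N\la\Sigma I_N
\]
with $I_N\in\D^{\leq0}$. The \v{C}ech complex computing the cohomology of
$Y^\circ$ is the colimit of the complexes $I_N^\vee$. Hence, for $G$ perfect
and $C\in\D(R)$ arbitrary, restriction gives an isomorphism
\[
\colim_N\,\Hom_{\D(R)}(I_N\otimes G,\,C)\quad\cong\quad
\Hom_{\D(Y^\circ)}\big(G|_{Y^\circ},\,C|_{Y^\circ}\big)\ .
\]
When $d=0$ we have $K_N=R$ and $I_N=0$.
\end{reminder}

\begin{reminder}
\label{Rapprox}
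Let $C$ be a bounded complex over a local ring $(R,\fm)$, with cohomology of
finite length, and let $n>0$. Then there is a triangle
$T\la C\la D\la\Sigma T$, where $T$ is perfect and supported at $\fm$, and
$D\in\D^{\leq-n}$. This is a special case of the approximation theorem with
supports, proved in the Stacks Project~\cite{Stacks} and stated as
\cite[Theorem~3.3]{Neeman24}.
\end{reminder}

\begin{reminder}
\label{Rdepth}
Let $(R,\fm)$ be a local ring of dimension $d$.
\begin{enumerate}[\upshape(i)]
\item
A finitely generated module of finite projective dimension has projective
dimension at most $\depth R$. This follows from the Auslander--Buchsbaum
formula.
\item
Let $G$ be a perfect complex living in $[-e,0]$, with $e\leq\depth R$. If
$G|_{Y^\circ}$ is a sheaf then $G$ is a sheaf. This is the acyclicity lemma of
Peskine and Szpiro~\cite{PS}.
\item
There is an $R$-module $B$, with $\fm B\neq B$, on which some system of
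parameters is a regular sequence. This is the existence of big Cohen--Macaulay
modules, due to Hochster~\cite{Hochster} when $R$ contains a field and to
Andr\'e~\cite{Andre} in general. The local cohomology of such a module
satisfies $\RG_\fm(B)\in\D^{\geq d}$.
\end{enumerate}
\end{reminder}

\begin{lemma}
\label{Lformal}
Suppose that every coherent sheaf on $X$ is a quotient of an object of
$\cH(X)$. Then $\D^b\big(\cH(X)\big)\la\Dp(X)$ is an equivalence.
\end{lemma}

\begin{proof}
As $X$ is noetherian, $\D^b\big(\Coh(X)\big)$ is equivalent to the derived
category of complexes with bounded, coherent cohomology; see
\cite[Expos\'e~II, Corollaire~2.2.2.1]{SGA6}. We may thus regard $\Dp(X)$ as a
full subcategory of $\D^b\big(\Coh(X)\big)$.

Let $C$ be a bounded complex of coherent sheaves which is perfect. The
hypothesis gives a quasi-isomorphism $P\la C$, with $P$ a bounded-above complex
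of objects of $\cH(X)$. Choose $n$ with $C^i=0$ for all $i\leq n$. Then $P\la C$
factors through a quasi-isomorphism from the complex
\[
0\la \operatorname{coker}(P^{n-1}\to P^n)\la P^{n+1}\la P^{n+2}\la\cdots
\]
This complex is bounded and perfect, and all its terms after the first are
perfect. Hence so is the first. We have shown that $C$ receives a
quasi-isomorphism from a bounded complex in $\cH(X)$.

Next, a bounded complex in $\cH(X)$ which is acyclic as a complex of sheaves has
its cycles in $\cH(X)$, since $\cH(X)$ is closed under kernels of epimorphisms.
It is therefore acyclic for the exact structure. Thus
$\D^b\big(\cH(X)\big)$ is obtained from the homotopy category by inverting the
ordinary quasi-isomorphisms. The previous paragraph now gives essential
surjectivity and, by the calculus of fractions, full faithfulness.
\end{proof}

\section{The proof of Theorem~\ref{TA}}
\label{S3}

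We will build the required epimorphisms one affine open set at a time. The
main point is the following.

\begin{lemma}
\label{Lkey}
Let $U\subset X$ be an affine open subset, and assume that every point of $X-U$
is good. For any coherent sheaf $F$ on $X$ there is a morphism $P\la F$, with
$P\in\cH(X)$, whose restriction to $U$ is an epimorphism.
\end{lemma}

Before proving the lemma we record what it gives.

\begin{proof}[Proof that Theorem~\ref{TA} follows from Lemma~\ref{Lkey}]
Every point of $X$ is good. Cover $X$ by finitely many affine open sets $U_i$.
Given a coherent sheaf $F$, Lemma~\ref{Lkey} provides maps $P_i\la F$ with
$P_i\in\cH(X)$, the $i$th of which is surjective over $U_i$. The map
$\bigoplus_iP_i\la F$ is an epimorphism, and Lemma~\ref{Lformal} applies.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in
Theorem~\ref{TB}, given Lemma~\ref{Lkey}]
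Cover $X$ by the two copies of $S$. The complement of each is a single closed
point, which is good by~(i). The argument just given goes through unchanged.
\end{proof}

The local input for Lemma~\ref{Lkey} is the next statement, whose proof
occupies Section~\ref{S4}.

\begin{lemma}
\label{Llocal}
Let $(R,\fm)$ be a local ring with $\depth R\geq\dim R-1$.
\begin{enumerate}[\upshape(i)]
\item
Let $P\in\cH(Y^\circ)$ be isomorphic to the restriction of a perfect complex on
$Y$. Let $F$ be a coherent sheaf on $Y$, and let $\psi:P\la F|_{Y^\circ}$ be a
morphism. Then there exist an integer $r\geq0$, an object $M\in\cH(Y)$, a
morphism $M\la F$, and an isomorphism
$M|_{Y^\circ}\cong P\oplus\cO_{Y^\circ}^r$ which identifies the restriction of
$M\la F$ with $(\psi,0)$.
\item
If $R$ is Cohen--Macaulay, then every element of $K_0(Y\on\{\fm\})$ is of the
form $[M_1]-[M_2]$, where $M_1$ and $M_2$ are modules of finite length and
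finite projective dimension.
\end{enumerate}
\end{lemma}

Part~(ii) is well known, see \cite{RS,FH}. We will reprove it since it comes
out of the argument for~(i).

\begin{proof}[Proof of Lemma~\ref{Lkey}]
Consider the open subsets $V\supset U$ for which there exist an object
$P\in\cH(V)$ and a morphism $\psi:P\la F|_V$ such that
\begin{enumerate}[\upshape(a)]
\item
$\psi$ is an epimorphism over $U$, and
\item
the class $[P]$ lies in the image of $K_0(X)\la K_0(V)$.
\end{enumerate}
The set $U$ is one of them, as we may take $P$ to be free. Since $X$ is
noetherian we can choose a maximal such $V$, together with $P$ and $\psi$. We
need to show that $V=X$.

Suppose not. Put $Z=X-V$, let $x$ be a generic point of $Z$, and set
$R=\cO_{X,x}$. The inverse image of $V$ in $Y=\Spec R$ is $Y^\circ$. By~(b) and
Reminder~\ref{RTT}(i), the sheaf $P$ is the restriction of a perfect complex on
$X$. Since $x$ is good, Lemma~\ref{Llocal}(i) applies to the pullback of $\psi$
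to $Y^\circ$. Let $r$ and $M\la F_x$ be what it produces.

The scheme $Y$ is the limit of the affine open neighborhoods $W$ of $x$, and
$Y^\circ$ is the limit of the schemes $W\cap V$. All the data are finitely
presented. For small enough $W$ we may therefore spread $M$ out to an object
$M_W\in\cH(W)$, with a map to $F|_W$ and an isomorphism
$M_W|_{W\cap V}\cong(P\oplus\cO_V^r)|_{W\cap V}$ that respects the maps to $F$.
Put $V'=V\cup W$. Gluing gives a sheaf $P'\in\cH(V')$ and a morphism
$\psi':P'\la F|_{V'}$, whose restriction to $V$ is
\[
(\psi,0):P\oplus\cO_V^r\la F|_V\ .
\]
The pair $(P',\psi')$ satisfies~(a), and we turn to~(b).

Choose $\gamma\in K_0(X)$ restricting to $[P\oplus\cO_V^r]$ on $V$. By
Reminder~\ref{RTT}(ii) and (iii) there is an element
\[
c\quad\in\quad K_0(V'\on Z\cap W)\quad=\quad K_0(W\on Z\cap W)
\]
whose image $\overline c\in K_0(V')$ satisfies
\[
[P']\quad=\quad\gamma|_{V'}+\overline c\ .
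\]
This equation survives if we shrink $W$ around $x$. There are two cases.

Assume first that $x$ is closed in $X$. Being a generic point of $Z$, it is then
an isolated point of $Z$. After shrinking $W$ we have $Z\cap W=\{x\}$.
Reminder~\ref{RTT}(iii) shows that $c$ comes from $K_0(X\on\{x\})$. Hence
$\overline c$ is in the image of $K_0(X)$, and $P'$ satisfies~(b).

Now assume that $x$ is not closed, so that $R$ is Cohen--Macaulay. By
Lemma~\ref{Llocal}(ii) the image of $c$ in $K_0(Y\on\{\fm\})$ is a difference of
two modules of finite length and finite projective dimension. After shrinking
$W$ these modules spread out to sheaves $M_1,M_2\in\cH(W)$ supported on
$Z\cap W$. By Reminder~\ref{RTT}(iv) we may shrink $W$ once more to arrange that
$c=[M_1]-[M_2]$. The set $Z\cap W$ is closed in $V'$, and we extend $M_1$ and
$M_2$ by zero to objects of $\cH(V')$.

Every section of $M_1$ over $W$ extends by zero to $V'$. As $W$ is affine, there
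is an exact sequence on $V'$
\[
0\la L\la\cO_{V'}^n\la M_1\la0\ ,
\]
and $L$ belongs to $\cH(V')$. Replace $P'$ by $P'\oplus L\oplus M_2$, and extend
$\psi'$ by zero on the new summands. Condition~(a) is unaffected, while
\[
[P'\oplus L\oplus M_2]\quad=\quad
\gamma|_{V'}+\overline c+n[\cO_{V'}]-[M_1]+[M_2]\quad=\quad
\big(\gamma+n[\cO_X]\big)\big|_{V'}\ .
\]
Thus~(b) holds as well.

In both cases $V'$ contradicts the maximality of $V$.
\end{proof}

\section{Filling in the closed point of a local scheme}
\label{S4}

In this section we prove Lemma~\ref{Llocal}. Throughout, $(R,\fm)$ is a local
ring of dimension $d$, and $K_N$ and $I_N$ are as in Reminder~\ref{RKoszul}.
The first three lemmas make no assumption on the depth. We begin by shortening
a complex on the right.

\begin{lemma}
\label{Lright}
Let $G$ be a perfect complex over $R$ such that $G|_{Y^\circ}$ is a sheaf. Then
there is a morphism $G'\la G$, which is an isomorphism on $Y^\circ$, with $G'$
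perfect and in $\D^{\leq0}$.
\end{lemma}

\begin{proof}
The truncation $C=\tau^{\geq1}G$ is bounded, with cohomology of finite length.
Because $G$ is perfect we may choose $n\geq2$ with $\Hom(G,\D^{\leq-n})=0$. Let
$T\la C\la D$ be a triangle as in Reminder~\ref{Rapprox}, with
$D\in\D^{\leq-n}$. The composite $G\la C\la D$ vanishes, so $G\la C$ lifts to a
map $G\la T$. Complete this to a triangle $G'\la G\la T\la\Sigma G'$.

The complex $G'$ is perfect, and agrees with $G$ on $Y^\circ$. Since $n\geq2$,
the map $H^i(T)\la H^i(C)$ is bijective for $i\geq0$. Hence $H^0(T)=0$, and
$H^i(G)\la H^i(T)$ is bijective for $i\geq1$. The long exact sequence gives
$G'\in\D^{\leq0}$.
\end{proof}

To shorten on the left we need a vanishing statement.

\begin{lemma}
\label{Lvanish}
If $P\in\cH(Y^\circ)$, then $H^e(Y^\circ,P^\vee)=0$ for all $e\geq d$.
\end{lemma}

\begin{proof}
Let $y$ be a point in the support of the $q$th cohomology sheaf $H^q(P^\vee)$.
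The projective dimension of $P_y$ is at least $q$, and
Reminder~\ref{Rdepth}(i) shows that $y$ has height at least $q$. A chain of
specializations in $Y^\circ$, starting at $y$, can always be prolonged by $\fm$.
Its length is therefore at most $d-1-q$. Thus the support of $H^q(P^\vee)$ has
dimension at most $d-1-q$, and Grothendieck's vanishing theorem gives
\[
H^p\big(Y^\circ,H^q(P^\vee)\big)=0\qquad\text{whenever }p+q\geq d\ .
\]
Now use the hypercohomology spectral sequence.
\end{proof}

\begin{lemma}
\label{Lleft}
Let $G$ be a perfect complex living in $[-e,0]$, with $e\geq d$, and assume that
$G|_{Y^\circ}$ is a sheaf. Then there exist integers $N>0$ and $r\geq0$, and a
triangle
\[
G'\la G\la\Sigma^{e-d}K_N^r\la\Sigma G'
\]
with $(G')^\vee\in\D^{\leq e-1}$. If $e>d$, then $G'$ lives in $[-e+1,0]$.
\end{lemma}

\begin{proof}
Choose generators $\xi_1,\ldots,\xi_r$ of the module $H^e(G^\vee)$, and view them
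as maps $R\la\Sigma^eG^\vee$. By Lemma~\ref{Lvanish} they vanish on $Y^\circ$. By
Reminder~\ref{RKoszul} their composites with $I_N\la R$ vanish for large $N$,
so each of them factors through $R\la K_N$. We obtain a morphism
\[
\Sigma^{-e}K_N^r\la G^\vee
\]
between objects of $\D^{\leq e}$, which is surjective on $H^e$. Its cone lies in
$\D^{\leq e-1}$. Let $G'$ be the dual of this cone. Since
$K_N^\vee\cong\Sigma^{-d}K_N$, we have the required triangle.

If $e>d$ then $\Sigma^{e-d-1}K_N^r$ and $G$ both lie in $\D^{\leq0}$, and hence
so does $G'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Llocal}]
We start with~(i). If $d=0$ then $Y^\circ$ is empty and we take $M=0$. Assume
$d\geq1$, and let $G$ be a perfect complex restricting to $P$ on $Y^\circ$. By
Reminder~\ref{RKoszul} we may replace $G$ by $I_N\otimes G$, for large $N$, and
assume that $\psi$ is the restriction of a morphism $G\la F$ in $\D(R)$.

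We are free to replace $G$ by the source of any map $G'\la G$ of perfect
complexes which is an isomorphism on $Y^\circ$. Lemma~\ref{Lright} lets us
assume that $G\in\D^{\leq0}$. Repeated use of Lemma~\ref{Lleft}, with $e>d$,
lets us assume that $G$ lives in $[-d,0]$.

Now apply Lemma~\ref{Lleft} with $e=d$. It gives a triangle
$G'\la G\la K_N^r$ with $(G')^\vee\in\D^{\leq d-1}$. Combine the map
$G\la K_N^r$ with the canonical map $R^r\la K_N^r$, and form the triangle
\[
M\la G\oplus R^r\la K_N^r\la\Sigma M\ .
\]
The octahedral axiom yields two further triangles
\[
I_N^r\la M\la G\la\Sigma I_N^r\qquad\text{and}\qquad
G'\la M\la R^r\la\Sigma G'\ .
\]
The first shows that $M\in\D^{\leq0}$. As $d\geq1$, the second shows that
$M^\vee\in\D^{\leq d-1}$. Thus $M$ lives in $[-d+1,0]$.

On $Y^\circ$ the map $M\la G\oplus R^r$ is an isomorphism, so
$M|_{Y^\circ}\cong P\oplus\cO_{Y^\circ}^r$ is a sheaf. By hypothesis
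$d-1\leq\depth R$, and Reminder~\ref{Rdepth}(ii) tells us that $M$ is a sheaf.
Therefore $M\in\cH(Y)$. The composite $M\la G\la F$ restricts to $(\psi,0)$,
and (i) is proved.

For~(ii), any element of $K_0(Y\on\{\fm\})$ is the class of a single perfect
complex $G$ supported at $\fm$. After an even shift, $G$ lives in $[-e,0]$ for
some $e\geq d$. If $e>d$, then Lemma~\ref{Lleft} replaces $G$ by a complex that
lives in $[-e+1,0]$, is still supported at $\fm$, and has class
$[G]\pm r[K_N]$. After finitely many steps we reach a complex living in
$[-d,0]$. As $\depth R=d$, Reminder~\ref{Rdepth}(ii) shows that this complex is
a sheaf, and that so is every $K_N$. Thus $[G]$ is an integral combination of
classes of modules of finite length and finite projective dimension.
\end{proof}

\section{The proof of Theorem~\ref{TB}}
\label{S5}

The implication (i)$\Rightarrow$(ii) was proved in Section~\ref{S3}, and
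(ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i) it does not matter
that the doubled point is closed, so we work in the following setting.

\begin{notation}
\label{N}
Let $S=\Spec A$, let $\fp\subset A$ be a prime ideal, and let $Z\subset S$ be the
closed subset it defines. Let $X=S_1\cup S_2$ be obtained by gluing two copies
of $S$ along $S-Z$. The two copies $Z_i\subset S_i$ of $Z$ are disjoint closed
subsets of $X$, and $X$ comes with a morphism to $S$. Put
\[
R=A_\fp,\qquad\fm=\fp R,\qquad d=\dim R,\qquad\delta=\depth R\ .
\]
For $P\in\Dp(X)$ we write $P_i$ for the stalk of $P$ at the generic point of
$Z_i$. It is a perfect complex over $R$.
\end{notation}

\begin{proposition}
\label{P}
With Notation~\ref{N}, suppose there exist an exact category $\cE$ and a fully
faithful triangulated functor $\D^b(\cE)\la\Dp(X)$, such that every perfect
complex is a direct summand of an object in the image. Then $\delta\geq d-1$.
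\end{proposition}

For the rest of the section we fix such a functor, and regard $\D^b(\cE)$ as a
subcategory of $\Dp(X)$. We will use only two properties of $\D^b(\cE)$. The
first is that $\Hom(P,\Sigma^jQ)=0$ for $P,Q\in\cE$ and $j<0$. The second is that
its objects are complexes, and have brutal truncations.

\begin{lemma}
\label{Lsection}
Every nonzero coherent sheaf $F$ on $X$ has a nonzero global section.
\end{lemma}

\begin{proof}
Suppose first that $F$ is nonzero on $S-Z$. Then there is an element $g\in\fp$
such that $F$ is nonzero on the affine open set $X_g=\Spec A[1/g]$. Since
$\Gamma(X,F)[1/g]=\Gamma(X_g,F)$, we have $\Gamma(X,F)\neq0$.

Otherwise $F$ is the direct sum of a sheaf supported on $Z_1$ and a sheaf
supported on $Z_2$. One of these has a nonzero section on the corresponding
affine open set $S_i$, and this section extends by zero.
\end{proof}

\begin{lemma}
\label{Lwindow}
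There exist integers $a_1$ and $a_2$ such that $P_i$ lives in
$[a_i-\delta,\,a_i]$, for every $P\in\cE$ and for $i=1,2$.
\end{lemma}

\begin{proof}
Let $P,Q\in\cE$. If $j$ is the least integer for which the cohomology sheaf
$H^j(P^\vee\otimes Q)$ is nonzero, then
\[
\Hom(P,\Sigma^jQ)\quad=\quad\Gamma\big(X,H^j(P^\vee\otimes Q)\big)\ ,
\]
and this group is nonzero by Lemma~\ref{Lsection}. Hence $j\geq0$. Passing to
stalks, we find that $P_i^\vee\otimes Q_i\in\D^{\geq0}$.

Assume $P_i$ and $Q_i$ are nonzero. Let $b$ be the highest degree in which the
minimal complex of $P_i$ is nonzero, and let $a$ be the lowest degree in which
the minimal complex of $Q_i$ is nonzero. The minimal complex of
$P_i^\vee\otimes Q_i$ begins in degree $a-b$. If $a-b<0$, then its terms in
degrees $\leq0$ form a minimal free resolution, of length $b-a$, of a finitely
generated module. By Reminder~\ref{Rdepth}(i) we have $b-a\leq\delta$, an
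inequality which is trivially true when $a-b\geq0$.

Since $\cE$ generates $\Dp(X)$, there is some $Q\in\cE$ with $Q_i\neq0$. The
inequality then shows that the integers $b$ are bounded above as $P$ varies. Let
$a_i$ be their maximum. Using the inequality again, we get $a\geq a_i-\delta$
for every $Q\in\cE$ with $Q_i\neq0$.
\end{proof}

After interchanging $S_1$ and $S_2$ if necessary, we assume from now on that
$a_1\leq a_2$.

\begin{construction}
\label{Con}
Choose a big Cohen--Macaulay $R$-module $B$, as in Reminder~\ref{Rdepth}(iii).
For $P\in\Dp(X)$ there is a natural triangle in $\D(A)$
\[
\RG_{Z_2}(X,P)\la\RG(X,P)\la\RG(S_1,P)\la\Sigma\RG_{Z_2}(X,P)\ .
\]
Tensoring it over $A$ with $B$ gives a natural triangle in $\D(R)$, which we
write as
\[
\Lambda(P)\la\Theta(P)\stackrel{\rho_P}{\la}\Phi(P)\la\Sigma\Lambda(P)\ .
\]
The three functors $\Lambda$, $\Theta$ and $\Phi$ are triangulated. Cohomology
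with supports in $Z_2$ may be computed on the affine scheme $S_2$, where it is
given by tensoring with a \v{C}ech complex. Hence
\[
\Phi(P)=P_1\otimes_RB\qquad\text{and}\qquad
\Lambda(P)=P_2\otimes_R\RG_\fm(B)\ .
\]
\end{construction}

\begin{lemma}
\label{Lsplit}
Assume $\delta\leq d-2$. Then $\rho_P$ is a split epimorphism for every
$P\in\Dp(X)$.
\end{lemma}

\begin{proof}
Let $P,Q\in\cE$. By Lemma~\ref{Lwindow}, the minimal complex of
$P_1^\vee\otimes Q_2$ vanishes in degrees below $a_2-\delta-a_1$, and hence in
degrees below $-\delta$. As $\RG_\fm(B)\in\D^{\geq d}$, we deduce
\[
P_1^\vee\otimes Q_2\otimes\RG_\fm(B)\quad\in\quad\D^{\geq d-\delta}
\quad\subset\quad\D^{\geq2}\ .
\]
The module $B$ sits in degree zero, and therefore
\begin{equation}
\label{Evan}
\Hom\big(\Phi(P),\Sigma^j\Lambda(Q)\big)=
\Hom\big(B,\,\Sigma^jP_1^\vee\otimes Q_2\otimes\RG_\fm(B)\big)=0
\qquad\text{for }j\leq1\ .
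\end{equation}
The case $j=1$ and $P=Q$ shows that $\rho_P$ splits when $P\in\cE$. It then also
splits for all shifts of such objects.

Next let $P\in\D^b(\cE)$ be a complex with terms $P^m,\ldots,P^n$, where $m<n$.
We argue by induction on $n-m$. Brutal truncation gives a triangle
\[
C\stackrel{u}{\la}Q\la P\la\Sigma C\ ,
\]
where $C=\Sigma^{-m-1}P^m$ and $Q$ is the subcomplex with terms
$P^{m+1},\ldots,P^n$. By induction $\rho_C$ and $\rho_Q$ have sections $\sigma_C$
and $\sigma_Q$.

The object $Q$ is an iterated extension of the $\Sigma^{-k}P^k$ with $k\geq m+1$.
Thus \eqref{Evan}, for $j=m+1-k\leq0$, gives
$\Hom\big(\Phi(C),\Lambda(Q)\big)=0$. It follows that a map
$\Phi(C)\la\Theta(Q)$ is determined by its composite with $\rho_Q$. Both
$\Theta(u)\circ\sigma_C$ and $\sigma_Q\circ\Phi(u)$ have composite $\Phi(u)$,
so they are equal. We may therefore complete $(\sigma_C,\sigma_Q)$ to a morphism
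of triangles, with third component $\sigma:\Phi(P)\la\Theta(P)$. Now
$(\mathrm{id},\mathrm{id},\rho_P\circ\sigma)$ is an endomorphism of the triangle
\[
\Phi(C)\la\Phi(Q)\la\Phi(P)\la\Sigma\Phi(C)\ .
\]
Hence $\rho_P\circ\sigma$ is an isomorphism, and $\rho_P$ is a split epimorphism.

Finally, $\rho_{P\oplus P'}=\rho_P\oplus\rho_{P'}$, so the conclusion passes to
direct summands. It therefore holds on all of $\Dp(X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Assume $\delta\leq d-2$. Let $K$ be the Koszul complex on a finite set of
generators of $\fp$, in degrees $\leq0$. Regard it as a perfect complex on $S_2$
supported on $Z_2$, and extend it by zero to $X$. This extension is also the
derived direct image of $K$. By adjunction, the canonical map
$\cO_{S_2}\la K$ gives a map $\cO_X\la K$. Complete it to a triangle
\[
P\la\cO_X\la K\la\Sigma P\ .
\]
As $K$ vanishes on $S_1$, we have $\Phi(P)=\Phi(\cO_X)=B$.

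The object $\Lambda(\cO_X)=\RG_\fm(B)$ lies in $\D^{\geq2}$. Hence $\rho_{\cO_X}$
induces an isomorphism $H^0\Theta(\cO_X)\cong B$. Its inverse is induced by the
structure map $A\la\RG(X,\cO_X)$. Under this identification, the map
\[
H^0\Theta(\cO_X)\la H^0\Theta(K)=H^0(K\otimes_AB)=B/\fm B
\]
is the projection. This map kills the image of $H^0\Theta(P)$. The image of
\[
H^0(\rho_P):H^0\Theta(P)\la B
\]
is therefore contained in $\fm B\neq B$, contradicting Lemma~\ref{Lsplit}.
\end{proof}

This completes the proof of Theorem~\ref{TB}.

\section{Examples, and more about the role of depth}
\label{S6}

We still owe the reader the corollary in the Introduction.

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose that $X$ has dimension at most $n+1$ and satisfies Serre's condition
$(S_n)$, that is $\depth\cO_{X,x}\geq\min(n,\dim\cO_{X,x})$ for all $x$. A point
with $\dim\cO_{X,x}\leq n$ is Cohen--Macaulay. Any other point is closed, with
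$\dim\cO_{X,x}=n+1$ and depth at least $n$. Thus Theorem~\ref{TA} applies. All
schemes satisfy $(S_0)$, reduced schemes satisfy $(S_1)$, and normal schemes
satisfy $(S_2)$.

For the sharpness let $k$ be a field, and let $A$ be one of the following graded
rings.
\begin{enumerate}[\upshape(i)]
\item
The ring $k[x,y,z]/(xz,yz,z^2)$. It has dimension $2$, and depth $0$ at the
origin.
\item
The coordinate ring of two three-dimensional linear subspaces of
$\mathbb{A}^6_k$ meeting only at the origin. It is reduced of dimension $3$, and
has depth $1$ at the origin.
\item
The section ring of an ample line bundle on an abelian threefold $T$ over $k$.
It is normal of dimension $4$. Its depth at the vertex is $2$, because
$H^1(T,\cO_T)\neq0$.
\end{enumerate}
In each case, doubling the indicated point of $\Spec A$ gives a scheme for which
Theorem~\ref{TB} answers Question~\ref{Q} in the negative.
\end{proof}

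\begin{remark}
\label{Rsupport}
One can ask Question~\ref{Q} with supports. Let $x\in X$ be a closed point. Then
$\Dp_{\{x\}}(X)$ is the bounded derived category of an exact category if and
only if $\cO_{X,x}$ is Cohen--Macaulay. The ``if'' is a theorem of Sanders and
Sane~\cite{SaSa}.

For the converse, let $P$ be a nonzero object of the exact category, and let
$a\leq b$ be the extreme degrees in which it has cohomology. The modules
$H^a(P)$ and $H^b(P)$ have finite length, so there is a nonzero map
$H^b(P)\la H^a(P)$. The composite
\[
P\la\Sigma^{-b}H^b(P)\la\Sigma^{-b}H^a(P)\la\Sigma^{a-b}P
\]
is nonzero on cohomology, which forces $a=b$. Thus $\cO_{X,x}$ has a nonzero
module of finite length and finite projective dimension, and it is
Cohen--Macaulay by the intersection theorem~\cite{PS,Roberts}.
\end{remark}

\begin{remark}
\label{Rgap}
Theorem~\ref{TA} allows the depth to be one less than the dimension at closed
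points. Proposition~\ref{P} gives a counterexample as soon as the difference is
at least two at any point. This leaves the non-closed points where the
difference is exactly one. Lemma~\ref{Llocal}(i) still applies at such a point.
What is missing is the correction in $K_0$: it used modules of finite length and
finite projective dimension, and over these local rings there are no nonzero
ones. We do not know whether Theorem~\ref{TA} holds when such points are
allowed.
\end{remark}

\begin{remark}
\label{Rsep}
Suppose the conclusion of Theorem~\ref{TA} were true for all separated noetherian
schemes, with no hypothesis on depth. Let $X$ be separated, and let
$x_1,\ldots,x_n$ be closed points. Form the trivial square-zero extension $X'$ of
$X$ by the sheaf $\bigoplus_ik(x_i)$. Its local rings at the $x_i$ have depth
zero, so every object of $\cH(X')$ is locally free near these points.
Restricting to $X$, we would conclude that every coherent sheaf on $X$ is a
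quotient of a vector bundle on some open set containing all the $x_i$.

The $x_i$ need not lie in a common affine open subset. Thus removing the depth
hypothesis from Theorem~\ref{TA}, for separated schemes, would prove a semilocal
form of the resolution property.
\end{remark}

\end{document}
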